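\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\KL}[2]{\mathsf{KL}\big(#1\,\|\,#2\big)}
\newcommand{\He}{\mathsf{H}}
\newcommand{\sm}{\operatorname{softmax}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bp}{\overline{\pi}}
\newcommand{\be}{\overline{\eta}}
\newcommand{\ps}{\pi^\star}
\newcommand{\kit}{\kappa_i^{(t)}}
\newcommand{\dm}{d_{\max}}
\newcommand{\nA}{\|A\|_\infty}
\newcommand{\Ni}{\mathcal{N}_i}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QG}{\texttt{QRE-Gap}_\tau}
\newcommand{\NG}{\texttt{NE-Gap}}
\newcommand{\ip}[1]{\big\langle #1\big\rangle}
\allowdisplaybreaks

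\title{Optimal Last-Iterate Rates for Asynchronous Gradient Play\\ in Zero-Sum Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents that learn in a networked game often act on outdated payoffs. Ao, Cen and Chi analyzed entropy-regularized optimistic multiplicative weights (OMWU) with two learning rates in zero-sum polymatrix games. They asked whether their bounds can be tightened, and whether the last iterate converges under bounded delays. We answer both questions. Let $\gamma$ bound the delays, and let $\chi$ be the ratio of the payoff scale to the regularization parameter. When the delays are fixed, i.i.d., or adversarially permuted, the last iterate reaches an $\epsilon$-approximate quantal response equilibrium in $\widetilde O((\gamma+1)\chi\log\epsilon^{-1})$ rounds. For unbounded i.i.d.\ delays, the root mean square delay takes the place of $\gamma$, up to an additive tail term. On large networks no decentralized protocol is faster by more than a universal constant factor, even with unlimited communication between neighbors. When an adversary may also drop and repeat payoff vectors, we prove last-iterate convergence in $\widetilde O((\gamma+1)\chi^{3/2}\log\epsilon^{-1})$ rounds. Some loss is unavoidable there: with delays of at most one round, every tuning of the method needs $\chi^{1+\Omega(1)}$ rounds.
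\end{abstract}

\noindent\textbf{Keywords:} zero-sum polymatrix game, OMWU, delayed feedback, last-iterate convergence, lower bounds

\tableofcontents

\section{Introduction}

In a zero-sum polymatrix game, each agent plays a matrix game with each of its neighbors in a graph, and the payoffs of all agents add up to zero \citep{cai2016}. These games retain much of the structure of two-player zero-sum games. They are therefore a natural setting in which to ask how quickly decentralized learning finds an equilibrium, and how much it is slowed down when payoffs arrive late.

\citet{ao2022} studied this question for the entropy-regularized OMWU method of \citet{cen2021}. In their two-timescale version, an agent accumulates payoffs with a small learning rate $\eta$ and extrapolates with a larger one, $\be$. The target is the quantal response equilibrium (QRE) at temperature $\tau$, which approximates a Nash equilibrium (NE) when $\tau$ is small. Write $L$ for the maximum degree times the largest payoff entry, and $\chi=1+L/\tau$. Without delays, the method needs $\widetilde O(\chi\log\epsilon^{-1})$ rounds. Their bound grows by a factor $(\gamma+1)^2$ under a fixed delay $\gamma$. Under random delays, their bound for the single-timescale version is also quadratic in $\chi$. Under permuted feedback, their finite-time guarantee is sublinear and concerns only an average over the iterates. They close with two questions: whether the dependence on the parameters can be improved, and whether two-timescale OMWU enjoys last-iterate convergence under bounded delays.

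\subsection{Our contributions}

We keep the update rule of \citet{ao2022} and change only the learning rates. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.35}\small
\begin{tabular}{l|c|c|c}
\toprule
Delays (at most $\gamma$) & \citet{ao2022}, $\epsilon$-QRE & This paper, $\epsilon$-QRE & This paper, $\epsilon$-NE\\
\hline
fixed & $(\gamma+1)^2\chi\log\epsilon^{-1}$ & $(\gamma+1)\chi\log\epsilon^{-1}$ & $(\gamma+1)L/\epsilon$\\
i.i.d. & $(\gamma+1)^2\chi^2\log\epsilon^{-1}$ & $(\gamma+1)\chi\log\epsilon^{-1}$ & $(\gamma+1)L/\epsilon$\\
permuted & $n(\gamma+1)^{5/2}L\chi^2\epsilon^{-1}$ (best iterate) & $(\gamma+1)\chi\log\epsilon^{-1}$ & $(\gamma+1)L/\epsilon$\\
arbitrary & $(\gamma+1)^2\chi^2\log\epsilon^{-1}$ & $(\gamma+1)\chi^{3/2}\log\epsilon^{-1}$ & $(\gamma+1)(L/\epsilon)^{3/2}$\\
\hline
lower bound, any protocol & -- & $(\gamma+1)\chi\log\epsilon^{-1}$ & $(\gamma+1)L/\epsilon$\\
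\bottomrule
\end{tabular}
\caption{Round complexities with $n$ agents, omitting other logarithmic factors. All our bounds concern the last iterate. The earlier entries for i.i.d.\ and arbitrary delays come from the single-timescale result for independent delays, which includes deterministic sequences.}
\label{tab}
\end{table}

\begin{itemize}
\item \emph{The optimal rate under balanced delays.} Call the delays balanced if each payoff vector is delivered once in expectation. Fixed, i.i.d.\ and permuted delays are all balanced. Theorem~\ref{thm:bal} gives linear last-iterate convergence for this whole class, with complexity linear in both the delay and $\chi$. The delays may be unbounded and may differ between agents, and no timestamps are used.
\item \emph{Arbitrary bounded delays.} Theorem~\ref{thm:arb} gives linear last-iterate convergence with no assumption beyond boundedness, at the cost of a factor $\sqrt\chi$. Theorem~\ref{thm:neg} shows that a polynomial loss in $\chi$ is unavoidable for this method, whatever its learning rates.
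\item \emph{A matching lower bound.} Theorem~\ref{thm:low} applies to every randomized protocol in which neighbors exchange delayed messages. On large networks it matches Theorem~\ref{thm:bal} up to a universal constant, including the logarithmic factor. The minimax complexity of an $\epsilon$-QRE is $\Theta((\gamma+1)\chi\log(n\tau/\epsilon))$. With two actions per agent, that of an $\epsilon$-NE is $\Theta((\gamma+1)L\epsilon^{-1}\log n)$.
\end{itemize}

\subsection{Further related works}

\paragraph{Optimism under delays.} Extrapolating further to offset a delay appears in online learning in \citet{hsieh2022} and \citet{flaspohler2021}. For games with a fixed delay, \citet{fujimoto2025} obtain $O((\gamma+1)^2)$ social regret and last-iterate convergence in zero-sum polymatrix games. In unconstrained bilinear games, \citet{fujimoto2026} show that additional optimism improves the linear rate to $\exp(-\Theta(t/(\gamma^2\log\gamma)))$. Our choice of $\be/\eta$ follows the same principle. \citet{esposito2026} obtain regret linear in the number of outstanding gradients under unknown delays, extending a fixed-delay result and lower bound that they credit to Zhuang et al. Their method uses timestamps and guarantees convergence of the averaged strategies. Its extension to $n$ players has social regret quadratic in $n$, and its extension to player-dependent delays uses communication about which rounds have been received.

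\paragraph{Reductions to the synchronous case.} Waiting and interleaving are classical remedies for delay \citep{weinberger2002}. Suppose that the agents share a block schedule and hold each strategy for $\gamma+1$ rounds. Then they can simulate synchronous OMWU under any delays bounded by $\gamma$, and they need $\widetilde O((\gamma+1)\chi\log\epsilon^{-1})$ rounds. The existence of \emph{some} protocol with this complexity is therefore not new. Our upper bounds concern the dynamics in which every agent updates in every round. For i.i.d.\ delays, they improve on this reduction when the typical delay is much smaller than the largest one.

\paragraph{Lower bounds.} \citet{censor2026} determine the round complexity of monotone variational inequalities with a delayed oracle, using nonlinear operators on Euclidean balls. Such bounds do not transfer automatically to finite games: two-player matrix games can be solved centrally with $\widetilde O(\epsilon^{-2/3})$ matrix-vector products \citep{karmarkar2026}. Our lower bound relies on locality instead, as in distributed graph algorithms \citep{linial1992,kuhn2016} and decentralized optimization \citep{scaman2017,kovalev2022}.

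\subsection{Notation and paper organization}

We write $\sm(\theta)$ for the distribution proportional to $\exp(\theta)$. The KL divergence between two profiles is the sum over the agents. The symbols $c$ and $C$ denote small and large positive universal constants, and $x\lesssim y$ means $x\le Cy$. Section~\ref{sec:pre} sets up the model. Sections~\ref{sec:bal} and~\ref{sec:arb} treat balanced and arbitrary delays, and Section~\ref{sec:low} gives the lower bound. All proofs are in the appendix.

\section{Preliminaries}\label{sec:pre}

\paragraph{Zero-sum polymatrix games.} There are $n$ agents on a graph of maximum degree $\dm$. Agent $i$ has neighbors $\Ni$, a finite action set of size at most $S_{\max}$, and a mixed strategy $\pi_i$. Its utility is $u_i(\pi)=\langle\pi_i,A_i\pi\rangle$, where $A_i\pi=\sum_{j\in\Ni}A_{ij}\pi_j$. We assume that $\sum_iu_i(\pi)=0$ for every profile $\pi$. Let $\nA$ be the largest absolute entry of the matrices $A_{ij}$. Throughout, $L$ is any upper bound on $\dm\nA$, and $\chi=1+L/\tau$.

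\paragraph{Equilibria.} For $\tau>0$, the QRE \citep{mckelvey1995} is the profile $\ps$ with $\ps_i=\sm(A_i\ps/\tau)$ for all $i$. It exists and is unique \citep{leonardos2021}. Let $u_{i,\tau}(\pi)=u_i(\pi)-\tau\langle\pi_i,\log\pi_i\rangle$ and
\[
\QG(\pi)=\max_i\max_{\pi_i'}\big[u_{i,\tau}(\pi_i',\pi_{-i})-u_{i,\tau}(\pi)\big].
\]
The quantity $\NG(\pi)$ is the same expression with $\tau=0$. A profile is an $\epsilon$-QRE or an $\epsilon$-NE if the corresponding gap is at most $\epsilon$. Since entropies lie in $[0,\log S_{\max}]$,
\begin{equation}\label{eq:ne}
\NG(\pi)\le\QG(\pi)+\tau\log S_{\max}.
\end{equation}

\paragraph{Delayed feedback.} In round $t$ the agents play $\bp^{(t)}$. Agent $i$ then receives the payoff vector of round $\kit=\max\{t-\gamma_i^{(t)},0\}$, where $\gamma_i^{(t)}\ge0$ is its delay. Algorithm~\ref{alg} is the two-timescale method of \citet{ao2022}, written in terms of logits.

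\begin{algorithm}[h]
\caption{Two-timescale entropy-regularized OMWU, agent $i$}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\theta_i^{(0)}=0$, and let $\pi_i^{(0)}=\bp_i^{(0)}$ be uniform.
\FOR{$t=0,1,2,\dots$}
\STATE Play $\bp_i^{(t)}$ and receive $g_i^{(t)}=A_i\bp^{(\kit)}$.
\STATE If $t\ge1$, set $\theta_i^{(t)}=(1-\eta\tau)\theta_i^{(t-1)}+\eta g_i^{(t)}$ and $\pi_i^{(t)}=\sm(\theta_i^{(t)})$.
\STATE Set $\bp_i^{(t+1)}=\sm\big((1-\be\tau)\theta_i^{(t)}+\be g_i^{(t)}\big)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Performance guarantees under balanced delays}\label{sec:bal}

One assumption covers the delay models in the first three rows of Table~\ref{tab}.

\begin{assumption}[Balanced delays]\label{as:bal}
The vectors $\gamma^{(t)}=(\gamma_i^{(t)})_i$, $t\ge0$, are independent, and may be deterministic. There is a nonnegative integer random variable $G$ such that, for all $i$, $t\ge0$, $s\ge1$ and $\ell\ge0$,
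\[
\sum_{t'\ge s}\Pp\big(\kappa_i^{(t')}=s\big)=1,\qquad
\sum_{t'\ge s+\ell}\Pp\big(\kappa_i^{(t')}=s\big)\le\Pp(G\ge\ell),\qquad
\Pp\big(\gamma_i^{(t)}\ge\ell\big)\le\Pp(G\ge\ell).
\]
\end{assumption}

The first condition is the balance condition, and the other two bound the delays by $G$. If each agent has i.i.d.\ delays, any $G$ that stochastically dominates all their laws will do. In the permuted model, the delays are at most $\gamma$ and each agent receives the vector of each round $s\ge1$ exactly once, so we may take $G\equiv\gamma$. This includes fixed delays. It also includes adaptively chosen permutations, because the algorithm is deterministic.

\begin{theorem}[Last-iterate convergence with balanced delays]\label{thm:bal}
There are universal constants $c,C>0$ with the following property. Suppose that Assumption~\ref{as:bal} holds, and that $\E[(G+1)^2\zeta^G]\le\Gamma^2$ for some $\zeta>1$ and $\Gamma \ge 1$. If
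\begin{equation}\label{eq:lr}
0<\be\le\frac{c}{L+\tau},\qquad 0<\eta\le\min\Big\{\frac{c\,\be}{\Gamma},\ \frac{\zeta-1}{\zeta\tau}\Big\},
\end{equation}
then for every $T\ge0$,
\begin{align}
\E\,\KL{\ps}{\pi^{(T)}}&\le2(1-\eta\tau)^T\Big(\KL{\ps}{\pi^{(0)}}+n\Big),\label{eq:mainKL}\\
\E\,\QG(\bp^{(T+1)})&\le Cn\tau\chi^4\,(\be/\eta)\,(1-\eta\tau)^T.\label{eq:maingap}
\end{align}
\end{theorem}

With the largest learning rates allowed, an $\epsilon$-QRE takes $\widetilde O\big((\Gamma\chi+\frac{\zeta}{\zeta-1})\log\epsilon^{-1}\big)$ rounds. We spell out three cases.
\begin{itemize}
\item \emph{Delays bounded by $\gamma$.} Take $\zeta=1+1/(\gamma+1)$ and $\Gamma=2(\gamma+1)$. For $\epsilon\le\tau/2$, the complexity is
\begin{equation}\label{eq:cx}
O\Big((\gamma+1)\,\chi\,\log\frac{n(\gamma+1)\chi\tau}{\epsilon}\Big),
\end{equation}
with no dependence on the number of actions. For fixed or permuted delays the guarantee is deterministic.
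\item \emph{Nash equilibria.} For $\epsilon\le L$, set $\tau=\epsilon/(2\log S_{\max})$ and use \eqref{eq:ne}. The last iterate is then an $\epsilon$-NE after $O\big((\gamma+1)L\epsilon^{-1}\log S_{\max}\cdot\log(n(\gamma+1)\chi)\big)$ rounds.
\item \emph{I.i.d.\ delays.} For Poisson delays with mean $m$, the choice $\zeta=1+1/(m+1)$ gives $\widetilde O((m+1)\chi\log\epsilon^{-1})$. If $G\le\gamma$, the bound is $\widetilde O\big((\chi\sqrt{\E(G+1)^2}+\gamma)\log\epsilon^{-1}\big)$, so the maximum delay enters only additively.
\end{itemize}

The choice in \citet{ao2022} is $\be\approx(\gamma+1)\eta$, so that the extrapolation just cancels the delay. Condition \eqref{eq:lr} makes the ratio $\be/\eta$ larger by a constant factor, and we make no claim for the smaller ratio. The extra extrapolation dissipates an amount of KL divergence of order $\eta/\be$ times the squared extrapolation step. Measured in Hellinger distance, the error caused by the delay is a small fraction of that step.

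\section{Performance under arbitrary bounded delays}\label{sec:arb}

\subsection{Last-iterate convergence}

We now assume only that $\gamma_i^{(t)}\le\gamma$. A payoff vector may be delivered several times or never, and the pattern may differ between agents.

\begin{theorem}[Last-iterate convergence with arbitrary bounded delays]\label{thm:arb}
There are universal constants $c,C>0$ with the following property. Suppose that $\gamma_i^{(t)}\le\gamma$ for all $i$ and $t$, and that
\[
0<\be\le\frac{c}{L+\tau},\qquad 0<\eta\le\frac{c\,\be}{(\gamma+1)\sqrt\chi}.
\]
Then for every $T\ge0$,
\[
\KL{\ps}{\pi^{(T)}}\le(1-\eta\tau)^T\Big(\KL{\ps}{\pi^{(0)}}+n\sqrt\chi\Big),
\]
and \eqref{eq:maingap} holds without the expectation.
\end{theorem}

The resulting complexities are $\widetilde O((\gamma+1)\chi^{3/2}\log\epsilon^{-1})$ for an $\epsilon$-QRE and $\widetilde O((\gamma+1)(L/\epsilon)^{3/2})$ for an $\epsilon$-NE.

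\subsection{Balance cannot be dropped}

One would like Theorem~\ref{thm:bal} to hold for all bounded delays. This is false, and retuning the method does not help.

\begin{theorem}[A polynomial loss without balance]\label{thm:neg}
There is a universal constant $c>0$ with the following property. Let $L/\tau\ge1/c$ and $0<\eta\le\be\le1/\tau$. Then there are a zero-sum polymatrix game with at most $\chi$ agents, two actions per agent and $\dm\nA\le L$, and a delay sequence with values in $\{0,1\}$, such that
\[
\QG(\bp^{(t)})\ge c\tau\qquad\text{for some }t\ge\chi^{1+c}.
\]
\end{theorem}

The main case is that of learning rates of order $1/L$, where the method fails to converge at all. The game contains a slow oscillation, in each half-period of which two groups of agents see their payoffs change sharply in opposite directions. The adversary makes one group receive a payoff vector twice before this change and skip one after it. That adds more energy to the oscillation than the extrapolation removes.

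\section{Lower bounds for decentralized protocols}\label{sec:low}

In a \emph{local protocol with delay $\gamma$}, agent $i$ knows the graph, all parameters, its own matrices $A_{ij}$, and a shared random seed. In each round it chooses a strategy and sends arbitrary messages to its neighbors. Its choices in round $t\ge1$ may depend on the messages sent to it in rounds up to $\max\{t-\gamma-1,0\}$. Algorithm~\ref{alg} with fixed delay $\gamma$ is such a protocol, with the strategies as messages.

\begin{theorem}[Lower bound]\label{thm:low}
There is a universal constant $c>0$ with the following property. Fix $d\ge3$ and $L>0$, and consider zero-sum polymatrix games with $n$ agents, two actions per agent, $\dm\le d$ and $\nA\le L/d$. Fix a local protocol with delay $\gamma$.
\begin{enumerate}
\item[(i)] Let $\epsilon\le cL$, $n\ge(dL/\epsilon)^2$ and $T\le c(\gamma+1)L\epsilon^{-1}\log n$. Then on some such game, with probability at least $1/2$, the profile played in round $T$ is not an $\epsilon$-NE.
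\item[(ii)] Let $\tau\le cL$, $\epsilon\le c\tau$, $n\ge(d\chi)^2+d\chi\log(\tau/\epsilon)$ and $T\le c(\gamma+1)\chi\log(n\tau/\epsilon)$. Then on some such game, with probability at least $1/2$, the profile played in round $T$ is not an $\epsilon$-QRE.
\end{enumerate}
\end{theorem}

If in addition $n\ge\gamma+1$, part (ii) matches \eqref{eq:cx} up to a universal constant. Part (i) then matches our NE bound up to a constant for two actions, and up to $O(\log S_{\max})$ when $S_{\max}\le n$. In particular, the factor $\log n$ is necessary. Fixed delays belong to every class considered here, so the lower bound applies to each class. For arbitrary bounded delays it is attained by waiting, but not by Algorithm~\ref{alg}.

\section{Conclusion}

Two-timescale OMWU is minimax optimal under fixed, bounded i.i.d.\ and permuted delays. Under arbitrary bounded delays its last iterate still converges linearly, but at a provably suboptimal rate. Two questions remain open.
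\begin{itemize}
\item Under arbitrary bounded delays, Theorems~\ref{thm:arb} and~\ref{thm:neg} place the exponent of $\chi$ for this method in $(1,3/2]$. What is its exact value?
\item Is the factor $\log S_{\max}$ necessary for finding an $\epsilon$-NE with a local protocol?
\end{itemize}

\appendix

\section{Proofs of the upper bounds}

We use two auxiliary lemmas, proved in Appendix~\ref{app:aux}. The first is essentially Lemmas 1 and 3 of \citet{ao2022}.

\begin{lemma}\label{lem:game}
For all profiles $\pi,\pi'$, we have $\sum_i\ip{\pi_i-\pi_i',A_i(\pi-\pi')}=0$. Moreover,
\[
\frac{\tau}{n}\KL{\pi}{\ps}\le\QG(\pi)\le\tau\KL{\pi}{\ps}+\frac{L^2}{\tau}\KL{\ps}{\pi}.
\]
\end{lemma}

Let $\He(p,q)=\|\sqrt p-\sqrt q\|_2$ be the Hellinger distance, and let $|v|_p$ be the standard deviation of the vector $v$ under $p$.

\begin{lemma}\label{lem:hel}
Let $p=\sm(\theta)$ and $q=\sm(\theta+v)$.
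\begin{enumerate}
\item[(a)] $\|p-q\|_1\le2\He(p,q)\le\|v\|_\infty$, and $\He(p,q)^2\le\KL{p}{q}\le(4+2\|v\|_\infty)\He(p,q)^2$.
\item[(b)] If $\|v\|_\infty\le1$, then $\He(p,q)\lesssim|v|_p$, $\ \langle q-p,v\rangle\gtrsim|v|_p^2$, and $|u|_q\lesssim|u|_p$ for every $u$.
\item[(c)] For every $u$, $\ |\langle q-p,u\rangle|\le2\He(p,q)|u|_p+2\He(p,q)^2\|u\|_\infty$.
\end{enumerate}
\end{lemma}

\subsection{One-step analysis}

Put
\[
\rho=1-\eta\tau,\qquad\lambda=\eta/\be,\qquad\beta=\be(L+\tau).
\]
In both theorems $\lambda,\beta\le c$ and $\rho\ge1/2$. The constants hidden in $\lesssim$ do not depend on $c$, which is chosen last.

Payoff vectors have sup norm at most $L$. Hence the logits of all iterates, and those of $\ps$, have sup norm at most $L/\tau$. By Lemma~\ref{lem:hel}(a), any two of these distributions satisfy
\begin{equation}\label{eq:KLH}
\He^2\le\mathsf{KL}\le4\chi\He^2.
\end{equation}
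Define the extrapolation step and its local size by
\[
v_i^{(t)}=\be\big(g_i^{(t)}-\tau\theta_i^{(t)}\big),\qquad a_i^{(t)}=\big|v_i^{(t)}\big|_{\pi_i^{(t)}}\le\big\|v_i^{(t)}\big\|_\infty\le2\beta.
\]
The update rule reads
\begin{equation}\label{eq:upd}
\bp_i^{(t+1)}=\sm\big(\theta_i^{(t)}+v_i^{(t)}\big),\qquad\theta_i^{(t)}-\theta_i^{(t-1)}=\frac{\lambda}{\rho}\,v_i^{(t)}\quad(t\ge1).
\end{equation}
We set $\theta_i^{(-1)}$, $g_i^{(-1)}$ and $v_i^{(-1)}$ to zero, which agrees with $\bp_i^{(0)}$ being uniform. Dropping the index $i$ from a scalar quantity gives a vector in $\mathbb R^n$, and $\|\cdot\|$ is its Euclidean norm. For $z\in\mathbb R^n$ we often use
\begin{equation}\label{eq:net}
\sum_i\Big(\nA\sum_{j\in\Ni}z_j\Big)^2\le L^2\|z\|^2 .
\end{equation}

\begin{lemma}\label{lem:path}
For $0\le s\le t$,
\begin{align}
\He\big(\bp_i^{(s)},\bp_i^{(t+1)}\big)&\lesssim\lambda\sum_{l=s}^ta_i^{(l)}+a_i^{(s-1)}+a_i^{(t)},\label{eq:P1}\\
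\He\big(\bp_i^{(s)},\bp_i^{(t+1)}\big)&\lesssim\lambda\sum_{l=s}^ta_i^{(l)}+\be\big\|g_i^{(t)}-g_i^{(s-1)}\big\|_\infty.\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:P1}, pass through $\pi_i^{(s-1)},\dots,\pi_i^{(t)}$ and apply \eqref{eq:upd} and Lemma~\ref{lem:hel}(b) to each step. For \eqref{eq:P2}, pass through the distributions with logits $(1-\be\tau)\theta_i^{(l)}+\be g_i^{(s-1)}$, for $l=s-1,\dots,t$. The first is $\bp_i^{(s)}$. The $l$-th logit vector is within $2\beta$ of $\theta_i^{(l)}$, so by Lemma~\ref{lem:hel}(b) the step to it has length $\lesssim\lambda a_i^{(l)}$. Finally, replace $g_i^{(s-1)}$ by $g_i^{(t)}$ and use Lemma~\ref{lem:hel}(a).
\end{proof}

Let $K_i^{(t)}=\KL{\ps_i}{\pi_i^{(t)}}$ and $K^{(t)}=\sum_iK_i^{(t)}$. Also let
\[
D_i^{(s)}=\big\|\bp_i^{(s)}-\ps_i\big\|_1,\qquad\phi_i^{(s)}=\ip{\bp_i^{(s)}-\ps_i,A_i(\bp^{(s)}-\ps)},\qquad e_i^{(t)}=\He\big(\bp_i^{(\kit)},\bp_i^{(t+1)}\big).
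\]
Lemma~\ref{lem:game} and \eqref{eq:net} give $\sum_i\phi_i^{(s)}=0$ and $\sum_i|\phi_i^{(s)}|\le L\|D^{(s)}\|^2$. The triangle inequality gives
\begin{equation}\label{eq:D}
\big\|D^{(t+1)}\big\|^2\le4\sum_i\He\big(\bp_i^{(t+1)},\ps_i\big)^2\lesssim K^{(t)}+\big\|a^{(t)}\big\|^2.
\end{equation}

\begin{lemma}\label{lem:step}
There is a universal $c_0\in(0,1)$ such that, for all $t\ge1$ and with $s=\kit$,
\[
K_i^{(t)}+2c_0\lambda\big(a_i^{(t)}\big)^2\le\rho K_i^{(t-1)}+C\lambda\big(e_i^{(t)}\big)^2+\eta\Big[\phi_i^{(s)}-\frac\tau2\big(D_i^{(s)}\big)^2\Big].
\]
\end{lemma}

\begin{proof}
Write $q=\bp_i^{(s)}$, and abbreviate $v_i^{(t)},a_i^{(t)},e_i^{(t)}$ to $v,a,e$. Up to a constant vector,
\[
\log\pi_i^{(t)}-\rho\log\pi_i^{(t-1)}-\eta\tau\log\ps_i=\eta A_i(\bp^{(s)}-\ps).
\]
As in \citet{ao2022}, we pair this identity with $q-\ps_i$ and obtain
\[
K_i^{(t)}=\rho K_i^{(t-1)}-\eta\tau\KL{q}{\ps_i}+\eta\phi_i^{(s)}+R,\qquad R=\KL{q}{\pi_i^{(t)}}-\rho\,\KL{q}{\pi_i^{(t-1)}}.
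\]
Pinsker's inequality handles the second term. The map $\theta\mapsto\KL{q}{\sm(\theta)}$ is convex, with gradient $\sm(\theta)-q$. So \eqref{eq:upd} gives
\[
R\le\eta\tau\KL{q}{\pi_i^{(t)}}-\lambda\ip{q-\pi_i^{(t)},v}.
\]
By \eqref{eq:KLH} and $\eta\tau\chi=\lambda\beta$, the first term is $\lesssim\lambda\beta(e^2+a^2)$. For the second, Lemma~\ref{lem:hel}(b,c) gives
\[
\ip{\bp_i^{(t+1)}-\pi_i^{(t)},v}\gtrsim a^2,\qquad\big|\ip{q-\bp_i^{(t+1)},v}\big|\lesssim ea+\beta e^2 .
\]
Young's inequality and the smallness of $\beta$ finish the proof.
\end{proof}

Fix $T$ and put $\cA=\sum_{t=0}^T\rho^{-t}\,\E\|a^{(t)}\|^2$. Multiply Lemma~\ref{lem:step} by $\rho^{-t}$ and sum over $i$ and $1\le t\le T$. Since $\|a^{(0)}\|^2\le4\beta^2n$, we get
\begin{equation}\label{eq:master}
\rho^{-T}\E K^{(T)}+2c_0\lambda\cA\le K^{(0)}+cn+C\lambda\sum_{t=1}^T\rho^{-t}\,\E\big\|e^{(t)}\big\|^2+\mathcal Z,
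\end{equation}
where
\[
\mathcal Z=\eta\sum_{t=1}^T\rho^{-t}\sum_i\E\Big[\phi_i^{(\kit)}-\frac\tau2\big(D_i^{(\kit)}\big)^2\Big].
\]
It remains to bound the last two terms of \eqref{eq:master}.

\subsection{Proof of Theorem~\ref{thm:bal}}

\paragraph{Step 1: averaging over the delays.} By \eqref{eq:lr}, $\rho^{-1}\le\zeta$ and $\lambda\Gamma\le c$. Put $x=\E\rho^{-G}$. Bernoulli's inequality and Cauchy--Schwarz give
\[
x-1\le\eta\tau\,\E[G\rho^{-G}]\le\eta\tau\Gamma\sqrt x.
\]
As $\eta\tau\Gamma\le c^2$, we get $x\le2$, then $\E[G\rho^{-G}]\le2\Gamma$ and $x\le1+2\eta\tau\Gamma$. For $0\le s\le T$ define
\[
w_{i,s}=\sum_{t=\max\{s,1\}}^T\rho^{-(t-s)}\,\Pp\big(\kit=s\big),\qquad r_s=\Pp(G>T-s).
\]
Assumption~\ref{as:bal} implies
\begin{equation}\label{eq:w}
w_{i,0}\le\E[G\rho^{-G}]\le2\Gamma,\qquad1-r_s\le w_{i,s}\le1+2\eta\tau\Gamma\quad(s\ge1),\qquad\sum_{s=1}^Tr_s\le\Gamma.
\end{equation}
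Call a sequence $X^{(s)}$ predictable if $X^{(s)}$ is a function of $\gamma^{(0)},\dots,\gamma^{(s-1)}$. Examples are $\phi_j^{(s)}$, $D_j^{(s)}$ and $a_j^{(s-1)}$. For $s\le t$, such an $X^{(s)}$ is independent of $\kit$. Hence
\begin{equation}\label{eq:av1}
\sum_{t=1}^T\rho^{-t}\,\E X^{(\kit)}=\sum_{s=0}^Tw_{i,s}\,\rho^{-s}\,\E X^{(s)}.
\end{equation}
Next, Cauchy--Schwarz and independence give, for all $i$ and $j$,
\[
\E\Big(\sum_{l=\kit}^{t-1}a_j^{(l)}\Big)^2\le\sum_{l=0}^{t-1}\E\big[G\,\mathbf 1\{G\ge t-l\}\big]\,\E\big(a_j^{(l)}\big)^2.
\]
Since $\sum_{k\ge1}\rho^{-k}\E[G\,\mathbf 1\{G\ge k\}]\le\E[G^2\rho^{-G}]\le\Gamma^2$, it follows that
\begin{equation}\label{eq:av2}
\sum_{t=1}^T\rho^{-t}\,\E\Big(\lambda\sum_{l=\kit}^{t-1}a_j^{(l)}\Big)^2\le c^2\sum_{l=0}^T\rho^{-l}\,\E\big(a_j^{(l)}\big)^2.
\end{equation}

\paragraph{Step 2: bounding the prediction error.} Let $b_i^{(s)}=\be\|A_i\bp^{(s)}-g_i^{(s-1)}\|_\infty$. This sequence is predictable, and $b_i^{(0)}\le\beta$. For $t\ge0$, \eqref{eq:P1} gives
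\[
\big(b_i^{(t+1)}\big)^2\lesssim\frac{\beta^2}{\dm}\sum_{j\in\Ni}\Big[\big(a_j^{(t)}\big)^2+\big(a_j^{(\kit-1)}\big)^2+\Big(\lambda\sum_{l=\kit}^{t-1}a_j^{(l)}\Big)^2\Big].
\]
Sum this bound using \eqref{eq:w}--\eqref{eq:av2} and $a_j^{(-1)}=0$. The result is $\sum_{s=1}^T\rho^{-s}\E\|b^{(s)}\|^2\lesssim\beta^2\cA$. By \eqref{eq:P2},
\[
e_i^{(t)}\lesssim\lambda a_i^{(t)}+\lambda\sum_{l=\kit}^{t-1}a_i^{(l)}+b_i^{(\kit)}.
\]
A second application of \eqref{eq:w}--\eqref{eq:av2} yields
\begin{equation}\label{eq:E}
\lambda\sum_{t=1}^T\rho^{-t}\,\E\big\|e^{(t)}\big\|^2\lesssim c^2\lambda\cA+\lambda\Gamma\beta^2n\le c^2\lambda\cA+cn.
\end{equation}

\paragraph{Step 3: bounding $\mathcal Z$.} Apply \eqref{eq:av1}. The terms with $s=0$ contribute at most $2\eta\Gamma\cdot4Ln\le8c^2n$. For $s\ge1$, the identity $\sum_i\phi_i^{(s)}=0$ lets us replace $w_{i,s}$ by $w_{i,s}-1$ in front of $\phi_i^{(s)}$. Thus
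\[
\sum_iw_{i,s}\Big[\phi_i^{(s)}-\frac\tau2\big(D_i^{(s)}\big)^2\Big]\le\Big[(2\eta\tau\Gamma+r_s)L-\frac\tau2(1-r_s)\Big]\big\|D^{(s)}\big\|^2\le r_s(L+\tau)\big\|D^{(s)}\big\|^2,
\]
where we used $2\eta\Gamma L\le2c^2\le1/2$. Now use $\eta(L+\tau)=\lambda\beta$, \eqref{eq:D} and \eqref{eq:w} to get
\begin{equation}\label{eq:Z}
\mathcal Z\lesssim cn+c\lambda\cA+c\max_{s<T}\rho^{-s}\E K^{(s)}.
\end{equation}

\paragraph{Step 4: combining the bounds.} For $c$ small enough, \eqref{eq:master}, \eqref{eq:E} and \eqref{eq:Z} give
\[
\rho^{-T}\E K^{(T)}+c_0\lambda\cA\le K^{(0)}+n+\frac12\max_{s<T}\rho^{-s}\E K^{(s)},
\]
where the last term is absent for $T=0$. By induction on $T$, the left side is at most $2(K^{(0)}+n)$. This proves \eqref{eq:mainKL}.

\paragraph{Bounding the QRE gap.} We have $K^{(0)}\le2nL/\tau$, so Step 4 gives $\E[K^{(T)}+\|a^{(T)}\|^2]\lesssim n\chi\rho^T/\lambda$. By Lemma~\ref{lem:game}, \eqref{eq:KLH} and \eqref{eq:D},
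\[
\QG(\bp^{(T+1)})\lesssim\tau\chi^3\big(K^{(T)}+\|a^{(T)}\|^2\big).
\]
This proves \eqref{eq:maingap}.\qed

\subsection{Proof of Theorem~\ref{thm:arb}}

Here the delays are deterministic and $\rho^{-(\gamma+1)}\le2$. Let $I_t=\{s\ge0:t-\gamma\le s\le t+1\}$, and define
\[
W_i^{(t)}=\max_{s,s'\in I_t}\He\big(\bp_i^{(s)},\bp_i^{(s')}\big),\qquad\mathcal W=\sum_{t=0}^T\rho^{-t}\big\|W^{(t)}\big\|^2.
\]
Then $e_i^{(t)}\le W_i^{(t)}\le\sqrt2$.

\paragraph{Step 1: bounding $\mathcal W$.} Let $t\ge\gamma+1$ and $s\in I_t$. The vector $g_i^{(s-1)}$ was generated in a round of $I_{t-\gamma-1}\cup I_t$, and these two windows share the round $t-\gamma$. Hence \eqref{eq:P2} gives
\[
W_i^{(t)}\lesssim\lambda\sum_{l=t-\gamma}^ta_i^{(l)}+\be\nA\sum_{j\in\Ni}\big(W_j^{(t)}+W_j^{(t-\gamma-1)}\big).
\]
Square this bound and sum it using \eqref{eq:net}, with the trivial bound for $t\le\gamma$. We obtain $\mathcal W\lesssim\lambda^2(\gamma+1)^2\cA+\beta^2\mathcal W+n(\gamma+1)$. Absorbing the middle term and using $\lambda(\gamma+1)\le c/\sqrt\chi$ gives
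\begin{equation}\label{eq:W}
\lambda\chi\mathcal W\lesssim c^2\lambda\cA+cn\sqrt\chi.
\end{equation}

\paragraph{Step 2: bounding $\mathcal Z$.} Fix $t$, and form the profile $\widehat\pi$ with $\widehat\pi_i=\bp_i^{(\kit)}$. Put $\widehat D_i=D_i^{(\kit)}$. Lemma~\ref{lem:game}, applied to $\widehat\pi$ and $\ps$, gives
\[
\sum_i\phi_i^{(\kit)}=\sum_i\ip{\widehat\pi_i-\ps_i,A_i(\bp^{(\kit)}-\widehat\pi)}\le2L\|\widehat D\|\,\big\|W^{(t)}\big\|\le\frac\tau2\|\widehat D\|^2+\frac{2L^2}{\tau}\big\|W^{(t)}\big\|^2.
\]
Since $\eta L^2/\tau\le\lambda\chi$, we get $\mathcal Z\le2\lambda\chi\mathcal W$.

\paragraph{Step 3: combining the bounds.} For $c$ small enough, \eqref{eq:master} and \eqref{eq:W} give $\rho^{-T}K^{(T)}+c_0\lambda\cA\le K^{(0)}+n\sqrt\chi$. The gap bound follows as in the proof of Theorem~\ref{thm:bal}.\qed

\section{Proofs of the lower bounds}

\subsection{Cluster games}

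All our examples have actions $\pm1$. Divide the agents into clusters of sizes $n_k$. Choose biases $b_k$, and couplings with $M_{kk}=0$ and $n_kM_{kl}=-n_lM_{lk}$. Certain pairs of clusters, including all those with $M_{kl}\ne0$, are joined by complete bipartite graphs. For adjacent agents $i$ and $j$ in clusters $k$ and $l$, set
\[
A_{ij}(s_i,s_j)=\frac{M_{kl}}{n_l}s_is_j+\frac{b_k}{\deg_i}s_i-\frac{b_l}{\deg_j}s_j.
\]
The game on each edge is zero-sum. Let $m_l\in[-1,1]$ be the expected action, averaged over cluster $l$. Up to a term independent of $s$, action $s$ of an agent in cluster $k$ earns $sf_k$, where
\[
f_k=b_k+\sum_lM_{kl}m_l
\]
is the \emph{field} of the cluster. The largest regularized gain of agent $i$ is $\tau\KL{\pi_i}{\sm(A_i\pi/\tau)}$. By Pinsker's inequality, an agent in cluster $k$ with expected action $m$ therefore certifies
\begin{equation}\label{eq:field}
\QG(\pi)\ge\frac\tau2\big(m-\tanh(f_k/\tau)\big)^2.
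\end{equation}
If the delays are the same within each cluster, so are the iterates. Algorithm~\ref{alg} then reduces to the scalar recursions
\begin{equation}\label{eq:scalar}
\theta_k^t=(1-\eta\tau)\theta_k^{t-1}+\eta\widehat f_k^t,\qquad y_k^{t+1}=(1-\be\tau)\theta_k^t+\be\widehat f_k^t,\qquad m_k^t=\tanh y_k^t,
\end{equation}
where $\widehat f_k^t$ is the field received in round $t$. In this appendix, superscripts on these variables denote rounds.

\subsection{Proof of Theorem~\ref{thm:neg}}

Multiplying $A$ and $\tau$ by a constant, and dividing $\eta$ and $\be$ by it, leaves the iterates and the ratio $\QG/\tau$ unchanged. So we may assume $L=1$. Let $B=\chi^{c_1}$, where $c_1$ is a small universal constant chosen in Case 3. We take $\chi$ large.

\paragraph{Case 1: $\be\ge100$.} Use two agents with $f_1=am_2+b$ and $f_2=-am_1$, where $a=20/\be$ and $b>0$ is small. There are no delays. The logit vector $\theta^\star$ of the QRE is nonzero. It tends to $0$ with $b$, because $\tau\sum_k\theta_k^\star\tanh\theta_k^\star\le b$. Assume $\|\theta^\star\|_\infty\le1/4$, and mark deviations from the QRE values by tildes.

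While $\|\tilde y^t\|_\infty\le1/2$, we have $\be\|\tilde f^t\|_\infty\ge10\|\tilde y^t\|_\infty$, since $\tanh'\ge1/2$ on $[-3/4,3/4]$. In particular, $\|\tilde y^1\|_\infty\ge9\|\tilde\theta^0\|_\infty>0$. For $t\ge1$,
\[
\tilde y^{t+1}=(1-\be\tau)(1-\eta\tau)\tilde\theta^{t-1}+h\tilde f^t,\qquad h=\be+(1-\be\tau)\eta\ge\be\ge\eta.
\]
If $\|\tilde\theta^{t-1}\|_\infty\le2\|\tilde y^t\|_\infty\le1$, it follows that
\[
\|\tilde y^{t+1}\|_\infty\ge\tfrac45h\|\tilde f^t\|_\infty\ge8\|\tilde y^t\|_\infty,\qquad\|\tilde\theta^t\|_\infty\le\tfrac65h\|\tilde f^t\|_\infty\le2\|\tilde y^{t+1}\|_\infty.
\]
By induction, there is a first round in which $\|\tilde y^t\|_\infty>1/2$. In that round the gap is $\gtrsim\tau$, by Lemma~\ref{lem:game}. The iterates are continuous in $b$ and vanish for $b=0$, so this round tends to infinity as $b\to0$.

\paragraph{Case 2: $\be\le100$ and $\eta\le1/B$.} Use two adjacent agents with $f_1=\tau$ and $f_2=0$. Then $y_1^{t+1}=1-(1-\be\tau)(1-\eta\tau)^t$, which is at most $3/4$ for $t=\lfloor1/(2\eta\tau)\rfloor$. By \eqref{eq:field}, the gap is $\gtrsim\tau$ in round $t+1\ge B\chi/4$.

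\paragraph{Case 3: $1/B\le\eta\le\be\le100$.} We show that the gap is $\gtrsim\tau$ infinitely often. Rescale once more so that $\eta=1$. Now $1\le\be\le100B$ and $\tau\le200/\chi$, and it suffices to build a game with $\dm\nA\le1/B$. Put
\[
\varepsilon=\frac1{\lfloor\chi^{1/200}\rfloor},\quad a=\frac1{3B},\quad v=\varepsilon,\quad b=\varepsilon^4,\quad\omega=\varepsilon^5,\quad w=\varepsilon^{25},\quad J=\frac1b,\quad T_*=\frac{b}{v^2w}=\varepsilon^{-23}.
\]
Note that $\tau\le w^4$. For the rest of this case, $O(\cdot)$ hides universal constants and fixed powers of $B$, and $o(1)$ means $O(\varepsilon^{c'})$ for a universal $c'>0$. Only finitely many such estimates occur. For $c_1$ small and $\chi$ large, every $o(1)$ is thus smaller than $a/100$.

With $N=1/w$, take four clusters of sizes $N,N,2N,2$ and fields
\begin{align*}
f_1&=\omega m_3+(a-v)wm_4,&f_3&=-\tfrac{\omega}{2}(m_1-m_2),\\
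f_2&=-\omega m_3-(a+v)wm_4,&f_4&=b+\tfrac{v}{2}(m_1+m_2)-\tfrac{a}{2}(m_1-m_2).
\end{align*}
This is a cluster game with $4N+2\le\chi$ agents, $\dm=2N+2$ and $\nA\le(a+v+b)/(2N)$. Hence $\dm\nA\le1/B$.

Write $\Delta\theta^t=\theta^t-\theta^{t-1}$, with $\theta^{-1}$ defined by $\Delta\theta^0=f^0/(1-\tau)$. Then \eqref{eq:scalar} gives
\[
y^{t+1}=\theta^t+\Lambda\Delta\theta^t,\qquad\Lambda=\be(1-\tau)\in[0.9,100B].
\]
We use the coordinates
\[
x=\frac{\theta_1+\theta_2}2,\qquad q=\frac{\theta_1-\theta_2}2,\qquad p=\theta_3,\qquad z=\theta_4-\frac a\omega\theta_3.
\]
The pair $(x,z)$ will oscillate slowly, and the pair $(q,p)$ is a fast damped oscillator. Let $u(x)=b+v\tanh x$, and let $U$ be the primitive of $u$ with minimum value $0$. The energy of the slow pair is
\[
E=U(x)+vw\log\cosh z.
\]
The function $U$ is convex, and $U(x)=(1+o(1))u(x)^2/(2v)$ for $x=O(\varepsilon^3)$. In particular, $E^0=(1+o(1))b^2/(2v)$. Call a round $t_0$ \emph{admissible} if
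\begin{enumerate}
\item[(A1)] $|z^{t_0}|\le2b$, $\ |\Delta z^{t_0}|\le2b$ and $|\Delta x^{t_0}|\le2vw$;
\item[(A2)] $|q^t|,|p^t|\le2aw/\omega$ for $t\in\{t_0-1,t_0\}$;
\item[(A3)] $|E^{t_0}-E^0|\le abw$.
\end{enumerate}
Round $0$ is admissible. In an admissible round, $x^{t_0}=O(\varepsilon^3)$ and $u(x^{t_0})=\sigma b(1+o(1))$ for a sign $\sigma$.

Given an admissible round $t_0$, let $j=2$ if $E^{t_0}\le E^0$, and $j=1$ otherwise. Delay cluster $j$ by one round for $t_0+3\le t\le t_0+J$, and use no other delays. We show that a later round $t_1$ is admissible, and then repeat the construction from $t_1$.

Consider $t_0<t\le t_0+3T_*$. Let $\xi^t=\frac12(f_j^{t-1}-f_j^t)$ in the delayed rounds, and $\xi^t=0$ otherwise. All coordinates are trivially $O(1/w)$, so the regularization terms are $O(w^3)$. Thus
\begin{equation}\label{eq:dyn}
\begin{aligned}
\Delta x^t&=-vwm_4^t+\xi^t+O(w^3),&\qquad\Delta q^t&=\omega m_3^t+awm_4^t\pm\xi^t+O(w^3),\\
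\Delta z^t&=b+\tfrac v2(m_1^t+m_2^t)+O(w^3),&\Delta p^t&=-\tfrac\omega2(m_1^t-m_2^t)+O(w^3).
\end{aligned}
\end{equation}

\paragraph{Step 1: the first $J$ rounds.} Let $X^t$ be the maximum of $|q|$ and $|p|$ over rounds $t_0-1,\dots,t$. Then $\xi^t$, $\Delta q^t$ and $\Delta p^t$ are $O(\omega X^{t-1}+w)$. Since $\omega J=\varepsilon$, (A2) yields
\begin{equation}\label{eq:window}
X^t=O(w/\omega),\qquad\xi^t,\ \Delta q^t,\ \Delta p^t=O(w)\qquad(t_0<t\le t_0+J).
\end{equation}
So $\Delta x^t=O(w)$ in these rounds, and $\Delta x^t=O(vw)$ afterwards. As $vwT_*=\varepsilon^3$, we have $x^t=O(\varepsilon^3)$ throughout.

\paragraph{Step 2: the fast pair.} Put $\psi=q+\mathrm i\big(p+\sigma\artanh(aw/\omega)\big)\in\mathbb C$. Let $t>t_0+J$, and suppose that $|\psi^{t-1}|,|\psi^{t-2}|\le\varepsilon^3$. On the relevant range $\tanh'=1-O(\varepsilon^6)$, so \eqref{eq:dyn} gives
\[
\Delta\psi^t=-\mathrm i\omega\big(\psi^{t-1}+\Lambda\Delta\psi^{t-1}\big)+O\big(\varepsilon\omega^2(|\psi^{t-1}|+|\psi^{t-2}|)+w|m_4^t-\sigma|+w^3\big).
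\]
The linear part has characteristic polynomial $\mu^2-(1-\mathrm i\omega(1+\Lambda))\mu-\mathrm i\omega\Lambda$. Its roots are $\mu_1=1-\mathrm i\omega-\Lambda\omega^2+O(\omega^3)$ and $\mu_2=O(\omega)$, both of modulus at most $1-\omega^2/3$. The quantity $Z^t=\max_k|\psi^t-\mu_k\psi^{t-1}|$ is within constant factors of $|\psi^t|+|\psi^{t-1}|$, and it satisfies
\begin{equation}\label{eq:fast}
Z^t\le(1-\omega^2/4)Z^{t-1}+O\big(w|m_4^t-\sigma|+w^3\big),\qquad Z^{t_0+J}=O(w/\omega).
\end{equation}
By induction $Z^t=O(w/\omega^2)=O(\varepsilon^{15})$, so the supposition persists. Hence $q^t,p^t=O(\varepsilon^{15})$ throughout.

\paragraph{Step 3: the slow pair.} By Step 2,
\[
\tfrac12(m_1^t+m_2^t)=\tanh(x^{t-1}+\Lambda\Delta x^{t-1})+O(\varepsilon^{30}).
\]
It follows that $\Delta z^t=O(b)$ and $y_4^t=z^{t-1}+O(b)$. More precisely,
\begin{equation}\label{eq:slow}
\Delta z^t=u(x^{t-1})+O\big(v|\Delta x^{t-1}|+v^2w\big),\qquad m_4^t=\tanh z^{t-1}+O\big(be^{-2|z^{t-1}|}\big).
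\end{equation}
Summing the equation for $\Delta x$, and using $v^2w=b/T_*$, we obtain
\begin{equation}\label{eq:speed}
\sigma\Delta z^t=b\Big(1-\frac1{T_*}\sum_{l=t_0+1}^{t-1}\sigma m_4^l+o(1)\Big).
\end{equation}
Put $s=(t-t_0)/T_*$. Since $\sigma m_4\le1$, \eqref{eq:speed} gives $\sigma z^t\ge bT_*(s-s^2/2-o(1))$, where $bT_*=\varepsilon^{-19}$. So $\sigma m_4^t=1-o(1)$ for $s\in[0,2]$, except within $o(1)$ of the endpoints. Substituting this back into \eqref{eq:speed} gives, for $s\le2$,
\[
\sigma\Delta z^t=b(1-s+o(1)),\qquad\sigma z^t=bT_*\big(s-s^2/2+o(1)\big).
\]
For $2\le s\le9/4$, \eqref{eq:speed} then gives $\sigma\Delta z^t\le-b/2$.

Let $t_1$ be the first round after $t_0+T_*$ with $\sigma z^{t_1}\le0$. It corresponds to $s=2+o(1)$, and (A1) holds at $t_1$. On $[t_0,t_1]$, the sequence $\sigma z^t$ stays above $-2b$. It rises by at least $b/3$ per round for $s\le1/2$, exceeds $bT_*/4$ for $1/2\le s\le3/2$, and then falls by at least $b/3$ per round. Therefore
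\begin{equation}\label{eq:sum}
\sum_{t=t_0}^{t_1}e^{-2|z^t|}=O(1/b),\qquad\sum_{t=t_0+1}^{t_1}|m_4^t-\sigma|=O(1/b).
\end{equation}
We have $T_*\omega^2=\varepsilon^{-13}$. So \eqref{eq:fast} and \eqref{eq:sum} give $Z^{t_1}=O(w/b)=o(1)\,w/\omega$, which proves (A2) at $t_1$.

\paragraph{Step 4: the energy.} Expand $E$ to first order, and insert \eqref{eq:dyn} and \eqref{eq:slow}. The terms $\pm vw\,u(x^{t-1})\tanh z^{t-1}$ cancel, leaving
\[
\Delta E^t=u(x^{t-1})\xi^t+O\big(vwb^2e^{-2|z^{t-1}|}+v|\Delta x^t|^2+v^2w|\Delta x^{t-1}|+v^3w^2\big).
\]
By Step 1 and \eqref{eq:sum}, the error terms sum to $O(vwb)$ over $(t_0,t_1]$. In the delayed rounds, $u(x^{t-1})=u(x^{t_0})+O(vwJ)$ and $\xi^t=O(w)$. The sum of the $\xi^t$ telescopes, so
\[
E^{t_1}-E^{t_0}=\tfrac12u(x^{t_0})\big(f_j^{t_0+2}-f_j^{t_0+J}\big)+o(1)\,bw.
\]
Between rounds $t_0+2$ and $t_0+J$, the term $\omega m_3$ changes by $O(\omega wJ)=O(\varepsilon w)$, by \eqref{eq:window}. Over the same rounds, $m_4$ moves from $O(b)$ to $\sigma\tanh1+o(1)$, by Step 3. Hence
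\[
E^{t_1}-E^{t_0}=(-1)^j\Big(\frac a2\tanh1+o(1)\Big)bw.
\]
By the choice of $j$, this step is directed toward $E^0$, and its length is at most $abw$. So (A3) holds at $t_1$.

There are thus infinitely many admissible rounds $t_0$. In round $t_0+1$ we have $m_4=O(b)$ and $|f_4|=b(1+o(1))\ge\tau$. By \eqref{eq:field}, the gap in that round is $\gtrsim\tau$.\qed

\subsection{Proof of Theorem~\ref{thm:low}}

Let $N=\lfloor d/3\rfloor$ and $\ell=NL/(2d)$, so that $L/10\le\ell\le L/6$. We use cluster games in which all clusters have size $N$ and at most three neighboring clusters. Couplings and biases are at most $\ell$ in absolute value, and no two biased clusters are adjacent. Such a game has $\dm\le d$ and $\nA\le L/d$. Isolated agents are added to bring the total to $n$.

Each construction gives two games, $\mathcal G^+$ and $\mathcal G^-$, that differ only in the sign of the biases. Fix the random seed, and put $R=\lceil T/(\gamma+1)\rceil$. By induction on the rounds, an agent's strategy in round $T$ depends only on the matrices of agents within distance $R$. So clusters at distance at least $R+2$ from all biased clusters play identically in the two games. We show that the protocol then fails on at least one of them. As this holds for every seed, it fails on one of the two with probability at least $1/2$.

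\paragraph{A tree, for part (i).} Let $P$ be the largest even integer not exceeding $\ell/(100\epsilon)$, and let $J=\lfloor\log_2(n/(NP))\rfloor$. Then $P\gtrsim L/\epsilon$ and $J\ge\frac12\log_2n-1$. Take a complete binary tree with $J$ levels, and replace each node by a \emph{segment}, that is, a path of clusters $1,\dots,P$. With $a_k=\ell(1-\frac{k}{2P})$, the fields in a segment are
\[
f_k=a_{k-1}m_{k-1}-a_km_{k+1},\qquad1\le k\le P.
\]
The boundary values are as follows.
\begin{itemize}
\item In a leaf segment, $m_0=\pm1$ in $\mathcal G^\pm$. This is the bias.
\item In any other segment, $m_0$ is the average of the values $m_P$ of its two children.
\item The value $m_{P+1}$ is $m_1$ of the parent. For the root, it belongs to one extra cluster with field $a_Pm_P$.
\end{itemize}
Since $a_P=a_0/2$, the couplings are antisymmetric. The number of agents is at most $2^JNP\le n$.

Consider an $\epsilon$-NE of $\mathcal G^+$. Put $x_k=1-m_k\ge0$ and $\Phi_k=a_kx_kx_{k+1}\ge0$. Averaging over cluster $k$ the gain from switching to $+1$ gives $x_kf_k\le\epsilon$, which reads
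\begin{equation}\label{eq:flux}
\Phi_k+\frac{\ell}{2P}x_k\le\Phi_{k-1}+\epsilon.
\end{equation}
Here $\Phi_0=0$ in a leaf segment. In any other segment, $\Phi_0$ is the sum of the values $\Phi_P$ of the two children.

We claim that $\Phi_P\le\ell/50$ in every segment, and argue by induction from the leaves. The hypothesis gives $\Phi_0\le\ell/25$. Summing \eqref{eq:flux} and using $P\epsilon\le\ell/100$, we get
\begin{equation}\label{eq:avg}
\frac1P\sum_{k=1}^Px_k\le\frac1{10}.
\end{equation}
Since $P$ is even, some $k<P$ has $x_k+x_{k+1}\le1/5$, and thus $\Phi_k\le\ell/100$. Then \eqref{eq:flux} gives $\Phi_P\le\Phi_k+P\epsilon\le\ell/50$, as claimed.

By \eqref{eq:avg}, the average of $m_k$ over the root segment is at least $0.9$ in every $\epsilon$-NE of $\mathcal G^+$. By symmetry, it is at most $-0.9$ in every $\epsilon$-NE of $\mathcal G^-$. The root segment is at distance at least $(J-1)P$ from the biases, and $(J-1)P\ge R+2$ when $c$ is small. This proves (i).

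\paragraph{A path, for part (ii).} Suppose first that $T\le2c(\gamma+1)\chi\log n$. By \eqref{eq:ne}, an $\epsilon$-QRE is a $2\tau$-NE, so the claim follows from (i) after decreasing $c$. Otherwise $n\le\tau/\epsilon$, and hence $T\le2c(\gamma+1)\chi\log(\tau/\epsilon)$.

Put $K=R+2$, and take a path of clusters $0,\dots,2K-1$. It has $2KN\le n$ agents. Define
\[
q=\sqrt{1-2\tau/\ell},\qquad m_k^\star=\frac{q^k}2,\qquad F_k=\tau\sum_{j=k}^{2K-1}m_j^\star\artanh m_j^\star\le\frac{2\tau(m_k^\star)^2}{1-q^2}=\ell\,(m_k^\star)^2.
\]
Let $a_k=F_{k+1}/(m_k^\star m_{k+1}^\star)$ and $b=F_0/m_0^\star$. Both are at most $\ell$, and $a_{2K-1}=0$. The fields of $\mathcal G^\pm$ are
\[
f_0=\pm b-a_0m_1,\qquad f_k=a_{k-1}m_{k-1}-a_km_{k+1}\quad(k\ge1).
\]
At the profile $m^\star$ in $\mathcal G^+$, we have $m_k^\star f_k=F_k-F_{k+1}$, so $f_k=\tau\artanh m_k^\star$. Hence $\pm m^\star$ is the QRE of $\mathcal G^\pm$.

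Half of the agents on the path lie in clusters $k\ge K$, and they play identically in the two games. Suppose that such an agent has expected action $m$. By Pinsker's inequality, its two KL divergences to the QREs sum to at least
\[
\tfrac12(m-m_k^\star)^2+\tfrac12(m+m_k^\star)^2\ge\tfrac14q^{4K}.
\]
Apply Lemma~\ref{lem:game} to the agents on the path. The two gaps sum to at least $\frac\tau8q^{4K}\ge\frac\tau8e^{-8K\tau/\ell}$, which exceeds $2\epsilon$ when $c$ is small.\qed

\section{Proof of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:game}}

The quadratic function $\sum_iu_i$ vanishes on the segment from $\pi'$ to $\pi$. Its second derivative along this segment gives the first claim.

Since $A_i\ps$ equals $\tau\log\ps_i$ up to a constant vector, every strategy $q_i$ satisfies
\begin{equation}\label{eq:dev}
u_{i,\tau}(q_i,\pi_{-i})-u_{i,\tau}(\ps_i,\pi_{-i})=\ip{q_i-\ps_i,A_i(\pi-\ps)}-\tau\KL{q_i}{\ps_i}.
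\end{equation}
Take $q_i=\pi_i$ and sum over $i$. By the first claim, the gains from switching to $\ps_i$ add up to $\tau\KL{\pi}{\ps}$. This gives the lower bound.

For any $q_i$, Pinsker's inequality bounds \eqref{eq:dev} by $\|A_i(\pi-\ps)\|_\infty^2/(2\tau)$. By \eqref{eq:net} and Pinsker's inequality, these bounds sum to at most $(L^2/\tau)\KL{\ps}{\pi}$. The best gains of the agents are nonnegative, so their maximum is at most their sum. This gives the upper bound.\qed

\subsection{Proof of Lemma~\ref{lem:hel}}

The bounds $\|p-q\|_1\le2\He$ and $\He^2\le\mathsf{KL}$ are standard. For a coordinate $k$, put $x=|\log(p_k/q_k)|\le2\|v\|_\infty$. Then
\[
(p_k-q_k)\log\frac{p_k}{q_k}=(\sqrt{p_k}-\sqrt{q_k})^2\,x\coth\frac x4\le(4+x)(\sqrt{p_k}-\sqrt{q_k})^2.
\]
Summing over $k$ bounds $\KL{p}{q}+\KL{q}{p}$, and hence $\KL pq$.

Along the curve $p_s=\sm(\theta+sv)$, $0\le s\le1$, we have
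\[
\Big\|\frac{d}{ds}\sqrt{p_s}\Big\|_2=\frac12|v|_{p_s}\le\frac12\|v\|_\infty,\qquad\frac d{ds}\langle p_s,v\rangle=|v|_{p_s}^2.
\]
The first formula completes (a). If $\|v\|_\infty\le1$, all ratios $p_s(k)/p(k)$ lie in $[e^{-2},e^2]$. Since $|u|_p^2=\min_y\sum_kp_k(u_k-y)^2$, the seminorms $|\cdot|_{p_s}$ and $|\cdot|_p$ then agree up to a factor $e$. Integrating the two formulas gives (b).

For (c), subtract $\langle p,u\rangle$ from every entry of $u$. Then write $q-p=2\sqrt p(\sqrt q-\sqrt p)+(\sqrt q-\sqrt p)^2$ and apply Cauchy--Schwarz to the first term.\qed

\end{document}
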